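\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{\mathbf{dim}}
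\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathsf{id}}

\begin{document}

\title[Morita and derived classification of tensor algebras]{Morita and derived classification of tensor algebras in finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Kinser and Walton classified tensor algebras in a finite multi-tensor category $\C$ by pairs consisting of an exact $\C$-module category and an endofunctor, up to an equivalence relation on presentations. We prove that this pair is a complete Morita invariant of the ungraded algebra. We then classify tensor algebras up to derived equivalence: two of them are derived equivalent over $\C$ if and only if their pairs are related by reflections at sinks and sources. The category $\C$ need not be semisimple, and the algebras may have infinite length. For $\C=\mathsf{Vec}$, this extends Happel's classification of path algebras to quivers with loops and oriented cycles.
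\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic. A grade-preserving action of a finite-dimensional Hopf algebra $H$ on a path algebra turns it into a tensor algebra in $\Rep(H)$. With this example in mind, Etingof, Kinser and Walton \cite{EKW} studied the algebras $T_S(E)$, where $S$ is an exact algebra in a finite multi-tensor category $\C$ and $E$ is an $S$-bimodule in $\C$. Their main theorem \cite[Theorem~3.11]{EKW} classifies them by pairs $(\M,U)$, where $\M$ is an exact $\C$-module category and $U$ is a module endofunctor of $\M$. The equivalence relation in that theorem compares presentations: it asks for a Morita equivalence from $S$ to $S'$ that carries $E$ to $E'$. This implies that the tensor algebras are Morita equivalent \cite[Proposition~3.5]{EKW}, but it does not tell us whether inequivalent pairs can have the same representation theory. Our aim is to classify tensor algebras under relations that refer only to their modules.

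\smallbreak
We first show that the category of $T_S(E)$-modules in $\Ind(\C)$ determines $(\M,U)$. Thus the list in \cite{EKW} is exactly the list of Morita classes [Theorem~\ref{thm:main}(a)]. Our principal result concerns derived categories. Every pair has an underlying quiver, and at a sink or source of this quiver we may \emph{reflect} the pair by replacing the adjacent components of $U$ with their adjoints [Definition~\ref{def:reflect}]. We prove that two tensor algebras are derived equivalent over $\C$ if and only if their pairs are related by a finite sequence of reflections [Theorem~\ref{thm:main}(b)]. In fact, every derived equivalence becomes t-exact after composition with reflection functors and shifts [Theorem~\ref{thm:main}(c)]. These results hold for all finitely generated tensor algebras in all finite multi-tensor categories.

\smallbreak
Reflection functors are due to Bernstein, Gelfand and Ponomarev \cite{BGP}. For $\C=\mathsf{Vec}$ and acyclic quivers, the derived classification is Happel's theorem \cite{Happel}, and the derived Picard groups were found by Miyachi and Yekutieli \cite{MY}. Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} showed that reflections give derived equivalences for quivers with oriented cycles as well. To our knowledge, the converse for such quivers is new even in $\mathsf{Vec}$. For fusion categories, Elias and Heng \cite{EH} constructed reflection functors and classified fusion quivers of finite type. Heng and Stroi\'nski \cite{HS} proved that each hereditary algebra in a separable fusion category is Morita equivalent to a tensor algebra, so our theorem also gives the derived classification of those algebras. Coulembier and Heng \cite{CH} studied modules over tensor algebras for non-semisimple $\C$, and we share with them the device of tensoring with a projective object of $\C$. Yu \cite{Yu} and Tan \cite{Tan} studied when a module category can be recovered from its derived category; Tan's theorem for semisimple module categories corresponds here to $E=0$.

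\smallbreak
Happel's argument uses the Auslander--Reiten quiver of a finite-dimensional hereditary algebra. Our algebras may have infinite dimension and infinite global dimension, so we argue differently. A derived equivalence attaches an integer \emph{degree} to each simple module of finite length. The key step is a decomposition of real dimension vectors by degree, obtained from a minimization problem [Proposition~\ref{prop:generic}]; it is modelled on Kac's generic decomposition \cite{Kac}. It lets us locate a sink or source at which to reflect, and a version of the numbers game \cite{Mozes} shows that finitely many reflections suffice. Background is collected in Section~\ref{sec:bg}, the classification is proved in Section~\ref{sec:main}, and consequences and examples are given in Section~\ref{sec:ex}.

\section{Background material}\label{sec:bg}

Here we gather the facts about exact module categories and modules over tensor algebras that will be used. Our terminology is that of \cite{EGNO}. Throughout, $\C$ is a finite multi-tensor category, exact module categories are finite, and functors are $\kk$-linear.

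\subsection{Exact module categories}

Write $P(L)$ for the projective cover of a simple object $L$, and put
\[
P:=\textstyle\bigoplus_{X\in\Irr(\C)}P(X).
\]
Projective objects of $\C$ are injective \cite[Proposition~6.1.3]{EGNO}, so there are an epimorphism $P\to\one$ and a monomorphism $\one\to P$. In particular, the exact functor $P\otimes-$ kills no nonzero object.

\begin{lemma}\label{lem:exact}
Let $\M$ be an exact $\C$-module category, with indecomposable summands $\M_i$ for $i\in I$.
\begin{enumerate}
\item[(a)] If $L,L_1\in\M_i$ are simple, then $P\otimes L_1$ is a direct summand of $X\otimes L$ for some $X\in\C$.
\item[(b)] A module functor from $\M$ to an exact module category is exact, and its left and right adjoints exist and are module functors. Hence it preserves projectives. On each $\M_i$ it is zero or faithful.
\item[(c)] For $Y\in\Ind(\M)$, the object $P\otimes Y$ is projective in $\Ind(\M)$.
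\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \cite[Lemma~7.6.6, Proposition~7.6.7]{EGNO}, $L_1$ is a subquotient of some $X_1\otimes L$. The functor $P\otimes-$ has projective values on $\M$, so it splits all short exact sequences. Take $X=P\otimes X_1$.

(b) For exactness and adjoints, see \cite[Proposition~7.6.9, Section~7.12]{EGNO}. By (a), a module functor that kills one simple object of $\M_i$ kills all of them.

(c) Identify $\Ind(\M)$ with the modules over a finite-dimensional algebra. Then $P\otimes Y$ is a filtered colimit of projectives, so it is flat and therefore projective.
\end{proof}

When $\one$ is simple, each $\M_i$ has a distinguished dimension function.

\begin{lemma}[$d_i$]\label{lem:FP}
Suppose that $\C$ is a tensor category. The additive maps $d\colon\Gr(\M_i)\to\mathbb R$ with $d(X\otimes Y)=\FPdim(X)\,d(Y)$ for all $X,Y$ form a line. This line is spanned by a map $d_i$ that is positive on nonzero objects. Extended by zero to $\M$, the $d_i$ can be normalized so that
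\begin{equation}\label{eq:h}
\sum_{X\in\Irr(\C)}\FPdim(X)\dim_\kk\Hom_\M(P(X)\otimes Y,Z)=\sum_{i\in I}d_i(Y)\,d_i(Z).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:h} equals $\FPdim\underline{\Hom}(Y,Z)$. By \cite[Lemma~7.9.4, Corollary~7.9.6]{EGNO}, it is additive and has the stated property in each variable. It vanishes for $Y,Z$ in different summands, and it is positive for $Y=Z\ne0$. The sum of the simple objects of $\C$ acts on $\Gr(\M_i)$ by a matrix with positive entries, and we have just found a nonnegative eigenvector for its transpose. The Frobenius--Perron theorem now gives all the claims.
\end{proof}

\subsection{Tensor algebras and their modules}

A \emph{$\C$-tensor algebra} is an algebra $T_S(E)=\bigoplus_{n\ge0}E^{\otimes_Sn}$ in $\Ind(\C)$, where $S$ is an exact algebra and $E$ is an $S$-bimodule, both in $\C$. These are the finitely generated tensor algebras of \cite{EKW}.

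\begin{definition}[$(\M,U)$, $\Gamma$]
A \emph{pair} $(\M,U)$ consists of an exact $\C$-module category and a module functor $U\colon\M\to\M$. Pairs $(\M,U)$ and $(\M',U')$ are \emph{equivalent} if there is a module equivalence $\Phi\colon\M\to\M'$ with $\Phi U\cong U'\Phi$ as module functors. The \emph{quiver} $\Gamma$ of the pair has vertex set $I$, and has an arrow $i\to j$ when the component $U_{ij}\colon\M_i\to\M_j$ is nonzero. A \emph{sink} is a vertex at which no arrow starts, and a \emph{source} is one at which no arrow ends.
\end{definition}

The pair of $T_S(E)$ is $(\Mod_\C\text{-}S,\,-\otimes_SE)$. Every pair arises in this way up to equivalence \cite[Corollary~7.10.5, Proposition~7.11.1]{EGNO}. Two tensor algebras are equivalent in the sense of \cite[Definition~3.4]{EKW} exactly when their pairs are equivalent; this is \cite[Theorem~3.11]{EKW}.

\smallbreak
A right $T_S(E)$-module in $\Ind(\C)$ amounts to an object $Y\in\Ind(\M)$ with a morphism $\phi\colon UY\to Y$. Denote the $\C$-module category of these \emph{modules} by $\Mod(\M,U)$. We call a module \emph{finite} if $Y\in\M$, and for $Y\in\M$ we set $\iota Y:=(Y,0)$. The forgetful functor has the left adjoint $\T Y:=\bigoplus_{n\ge0}U^nY$.

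Choose a finite-dimensional $\kk$-algebra $\Lambda$ whose finite-dimensional right modules form $\M$, and write $U\cong-\otimes_\Lambda B$. Then $\Mod(\M,U)$ is the category of right modules over the ring $A:=T_\Lambda(B)$. Here $A=\T\Lambda$ as a module, and finite means finite-dimensional. Every module has the standard resolution
\[
0\to\T UY\to\T Y\to(Y,\phi)\to0 .
\]
If $Y$ is projective in $\Ind(\M)$, this is a projective resolution. For any module $(Z,\psi)$ it then gives an exact sequence
\begin{multline}\label{eq:ringel}
0\to\Hom((Y,\phi),(Z,\psi))\to\Hom_\M(Y,Z)\\
\to\Hom_\M(UY,Z)\to\Ext^1((Y,\phi),(Z,\psi))\to0,
\end{multline}
whose middle map is $a\mapsto a\phi-\psi\,U(a)$.

Let $\D(\M,U)$ be the unbounded derived category of $\Mod(\M,U)$. Objects of $\C$ act on it termwise. We identify modules with objects whose cohomology is concentrated in degree $0$.

\begin{definition}
A \emph{Morita equivalence} between two tensor algebras is an equivalence of $\C$-module categories $\Mod(\M,U)\to\Mod(\M',U')$. A \emph{derived equivalence} is a triangle equivalence $\D(\M,U)\to\D(\M',U')$ that is also a $\C$-module functor.
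\end{definition}

No grading enters these definitions. A Morita equivalence induces a derived equivalence, and a t-exact derived equivalence restricts to a Morita equivalence.

We will need three properties of modules. The proof of (c) imitates M.~Hall's method of completing a partial action of a free group \cite{Hall}.

\begin{lemma}\label{lem:modules}
The following hold.
\begin{enumerate}
\item[(a)] For each module $Y$, the projective dimension of $P\otimes Y$ is at most $1$. If $Z\in\D(\M,U)$ has bounded cohomology, then $P\otimes Z\cong\bigoplus_n(P\otimes H^nZ)[-n]$.
\item[(b)] For $Y\in\M$, each nonzero direct summand of $\T Y$ has a nonzero morphism to $\iota L$ for some simple $L\in\M$.
\item[(c)] Each nonzero finitely presented module has a simple finite quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from Lemma~\ref{lem:exact}(c) and the standard resolution. The second follows by induction on truncations, since the connecting maps lie in groups $\Ext^r(P\otimes H^nZ,-)$ with $r\ge2$.

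(b) The submodules $\bigoplus_{n\ge r}U^nY$ intersect in zero, and the quotient by each has a finite filtration with factors of the form $\iota L$.

(c) Write the module $H$ as a quotient of $\T Y$, with $Y\in\M$, by relations lying in $\bigoplus_{n\le r}U^nY$ for some $r\ge1$. Let $H_s\in\M$ be the image of $\bigoplus_{n\le s}U^nY$ in $H$. Embed $H_r$ in an injective object $J$ of $\M$. As $U$ is exact, the structure map $UH_{r-1}\to H_r\subseteq J$ extends to some $\psi\colon UJ\to J$. The nonzero map $Y\to H_0\subseteq J$ induces $\T Y\to(J,\psi)$. By induction on $n$, this agrees on $U^nY$ with the quotient map to $H_r$, for all $n\le r$. It therefore kills the relations. So $H$ has a nonzero finite quotient, and hence a simple one.
\end{proof}

\section{Main results}\label{sec:main}

We define reflections and state the classification in Section~\ref{sec:reflect}. Degrees are introduced in Section~\ref{sec:degree}, and in Section~\ref{sec:morita} we treat Morita equivalences and give a criterion for t-exactness. Section~\ref{sec:generic} studies dimension vectors, and Section~\ref{sec:proof} completes the proof.

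\subsection{Reflections of tensor algebras}\label{sec:reflect}

Let $i$ be a sink of $(\M,U)$, and write $\M=\N\oplus\M_i$. Then $U$ consists of two functors $U_0\colon\N\to\N$ and $W\colon\N\to\M_i$.

\begin{definition}[$U^\flat$]\label{def:reflect}
The \emph{reflection of $(\M,U)$ at the sink $i$} is the pair $(\M,U^\flat)$, where $U^\flat$ consists of $U_0$ and the left adjoint $W^L\colon\M_i\to\N$. The vertex $i$ is a source of the new pair. \emph{Reflection at a source} is the inverse operation, which uses the right adjoint.
\end{definition}

In terms of $T_S(E)$, a reflection replaces the summand of $E$ adjacent to $i$ by one of its duals in the category of $S$-bimodules.

Modules over $(\M,U)$ are triples $(Y,Z,\psi)$ with $Y\in\Mod(\N,U_0)$, $Z\in\Ind(\M_i)$ and $\psi\colon WY\to Z$. By adjunction, modules over $(\M,U^\flat)$ are triples $(Y,Z,\theta)$ with $\theta\colon Z\to WY$. Consider the two-term complexes
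\begin{align*}
R^+(Y,Z,\psi)&:=\big[(Y,WY,\id)\xrightarrow{\ \psi\ }(0,Z,0)\big]&&\text{in degrees }0,1,\\
R^-(Y,Z,\theta)&:=\big[(0,Z,0)\xrightarrow{\ \theta\ }(Y,WY,\id)\big]&&\text{in degrees }-1,0.
\end{align*}
The next statement is the expected analogue of results in \cite{Happel,GS,EH}.

\begin{proposition}[$R^\pm$]\label{prop:BGP}
Taking total complexes gives mutually inverse derived equivalences $R^+\colon\D(\M,U)\to\D(\M,U^\flat)$ and $R^-\colon\D(\M,U^\flat)\to\D(\M,U)$, called \emph{reflection functors}.
\end{proposition}

\begin{proof}
Each term is an exact module functor, and the differentials are morphisms of module functors. So $R^\pm$ preserve quasi-isomorphisms and induce triangle $\C$-module functors. For a complex $(Y,Z,\psi)$, the first entry of $R^-R^+(Y,Z,\psi)$ is $Y$. The second is the cone of $\mathrm{Cone}(\psi)[-1]\to WY$, which is the mapping cylinder of $\psi$. Its natural projection to $Z$ is a quasi-isomorphism compatible with the maps from $WY$. Hence $R^-R^+\cong\id$. Dually, $\id\cong R^+R^-$.
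\end{proof}

The category $\D(\M,U)$ is a product over the connected components of $\Gamma$. Shifting one factor is also a derived equivalence, which we call a \emph{component shift}. We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\C$ be a finite multi-tensor category, and let $T$ and $T'$ be $\C$-tensor algebras with pairs $(\M,U)$ and $(\M',U')$.
\begin{enumerate}
\item[(a)] $T$ and $T'$ are Morita equivalent if and only if their pairs are equivalent.
\item[(b)] $T$ and $T'$ are derived equivalent if and only if $(\M',U')$ is equivalent to a pair obtained from $(\M,U)$ by finitely many reflections at sinks and sources.
\item[(c)] For each derived equivalence $F\colon\D(\M,U)\to\D(\M',U')$, there is a finite composite $R$ of reflection functors and component shifts, with target $\D(\M,U)$, such that $FR$ is t-exact.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

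\subsection{Degrees of finite modules}\label{sec:degree}

Fix a derived equivalence $F\colon\D\to\D'$, where $\D=\D(\M,U)$ and $\D'=\D(\M',U')$. Primes will mark data attached to the second pair.

The functor $F$ preserves compact objects, that is, perfect complexes of $A$-modules. Let $\D_f\subseteq\D$ consist of the objects whose total cohomology is finite. An object $Y$ lies in $\D_f$ if and only if $\bigoplus_n\Hom(Z,Y[n])$ is finite-dimensional for all compact $Z$. Hence $F(\D_f)=\D'_f$. For $Y\in\D_f$, let $[Y]\in\Gr(\M)$ be the alternating sum of the classes of the objects underlying the $H^nY$.

\begin{lemma}\label{lem:K0}
There is a group isomorphism $\Gr(\M)\to\Gr(\M')$ that sends $[Y]$ to $[FY]$ for every $Y\in\D_f$.
\end{lemma}

\begin{proof}
For $Z$ compact, put $\chi(Z,Y)=\sum_n(-1)^n\dim_\kk\Hom(Z,Y[n])$. We claim that this depends only on $Z$ and $[Y]$. By additivity, it is enough to show that $\chi(Z,(Y,\phi))=\chi(Z,(Y,0))$ for a finite module $(Y,\phi)$.

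Let $\widetilde Y$ be $Y\otimes_\kk\kk[t]$ with structure map $t\phi$. The $\kk[t]$-module $\bigoplus_n\Hom(Z,\widetilde Y[n])$ is finitely generated for $Z=A$. The objects $Z$ with this property form a thick subcategory, so all compact objects have it. For $c\in\kk$ there is an exact sequence
\[
0\to\widetilde Y\xrightarrow{\,t-c\,}\widetilde Y\to(Y,c\phi)\to0.
\]
Its long exact sequence gives $\chi(Z,(Y,c\phi))=\sum_n(-1)^n\operatorname{rank}_{\kk[t]}\Hom(Z,\widetilde Y[n])$. This is independent of $c$, which proves the claim.

The coefficient of a simple object $L'$ in $[FY]$ is $\chi(F^{-1}\T'P(L'),Y)$, so it is an additive function of $[Y]$. The same argument for $F^{-1}$ supplies the inverse map.
\end{proof}

\begin{definition}
A finite module $Y$ has \emph{degree $n$} if $FY\cong Y'[n]$ for a module $Y'$, which is then finite. The zero module has every degree.
\end{definition}

Modules of degree $n$ are closed under extensions, direct summands and the action of $\C$.

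\begin{lemma}[$n_i$]\label{lem:degree}
The following hold.
\begin{enumerate}
\item[(a)] For a finite module $Y$, each $Y_n:=F^{-1}\big(H^{-n}(FY)[n]\big)$ is a finite module of degree $n$, and $Y$ has a finite filtration with factors $Y_n$. In particular, every simple finite module has a degree.
\item[(b)] For each $i\in I$ there is an integer $n_i$ such that $\iota Y$ has degree $n_i$ for all $Y\in\M_i$.
\item[(c)] Only finitely many integers are degrees of nonzero finite modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:modules}(a), applied to $FY$, shows that $P\otimes Y_n$ is a direct summand of $P\otimes Y$. Since $P\otimes-$ is exact and faithful, $Y_n$ is a module. It is finite because it lies in $\D_f$. The truncation triangles of $FY$ exhibit $Y$ as an iterated extension of the $Y_n$.

(b) For simple $L\in\M_i$, the module $\iota L$ has a degree by (a). It is independent of $L$ by Lemma~\ref{lem:exact}(a). Now take extensions.

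(c) If $Y\ne0$ has degree $n$, then $\Hom(F^{-1}A',Y[-n])\ne0$. As $F^{-1}A'$ is perfect, this bounds $n$.
\end{proof}

\subsection{Morita equivalences and t-exactness}\label{sec:morita}

We begin by recovering the pair from its category of modules.

\begin{proposition}\label{prop:morita}
Let $F\colon\Mod(\M,U)\to\Mod(\M',U')$ be a Morita equivalence. For $Y\in\M$, let $\Phi Y\in\M'$ be the object underlying $F\iota Y$. Then $\Phi$ is a module equivalence, and $\Phi U\cong U'\Phi$ as module functors.
\end{proposition}

\begin{proof}
The functor $\Phi$ is an exact faithful module functor. Define $\Psi\colon\M'\to\M$ in the same way from $F^{-1}$. By Lemma~\ref{lem:K0}, $\Phi$ and $\Psi$ induce inverse maps of Grothendieck groups. Both maps preserve classes of objects, so they give inverse bijections on simple objects. In particular, $\Phi$ preserves length.

Let $\Phi^L$ be the left adjoint of $\Phi$. It preserves projectives, and adjunction gives $\Phi^LP(\Phi L)\cong P(L)$ for each simple $L$. So $\Phi^L$ is faithful by Lemma~\ref{lem:exact}(b), and the unit $P(\Phi L)\to\Phi\Phi^LP(\Phi L)\cong\Phi P(L)$ is a monomorphism. Thus the length of $P(\Phi L)$ is at most that of $P(L)$. The same argument for $\Psi$ gives the reverse inequality. Hence the unit is invertible on projectives, and by exactness it is invertible everywhere. Since $\Phi$ reflects isomorphisms, the counit is invertible too.

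We may now assume that $\M'=\M$ and $\Phi=\id$. Then $F\iota Y=(Y,\lambda_Y)$, where $\lambda\colon U'\to\id$ is a morphism of module functors. The rule $(Y,\phi)\mapsto(Y,\phi-\lambda_Y)$ is a $\C$-module autoequivalence of $\Mod(\M,U')$. After composing with it, we have $F\iota=\iota'$. For $Y,Z\in\M$ with $Y$ projective, \eqref{eq:ringel} gives
\[
\Hom_\M(UY,Z)\cong\Ext^1(\iota Y,\iota Z)\cong\Ext^1(\iota'Y,\iota'Z)\cong\Hom_\M(U'Y,Z).
\]
Up to a fixed sign, the outer isomorphisms match a morphism $g$ with the extension on $Z\oplus Y$ whose structure map is $g$. All three are therefore natural in $Y$ and $Z$, and they commute with $X\otimes-$ for $X\in\C$. By Yoneda's lemma, $U$ and $U'$ are isomorphic as module functors on the projective objects of $\M$. The isomorphism extends to $\M$ by exactness.
\end{proof}

Now return to a derived equivalence $F$. Although there may be many simple modules not of the form $\iota L$, the integers $n_i$ suffice to detect t-exactness.

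\begin{proposition}\label{prop:texact}
If $n_i=0$ for all $i\in I$, then $F$ is t-exact.
\end{proposition}

\begin{proof}
By hypothesis, the isomorphism of Lemma~\ref{lem:K0} sends classes of objects to classes of objects. Let $Y'$ be a simple finite module over $(\M',U')$. Lemma~\ref{lem:degree}(a) for $F^{-1}$ gives $F^{-1}Y'\cong Y[m]$ with $Y$ a nonzero finite module. As $[Y']=(-1)^m[FY]$, the integer $m$ is even.

Take the projective generator $G=P\otimes A\cong\T(P\otimes\Lambda)$. By Lemma~\ref{lem:modules}(a), $FG\cong\bigoplus_nH^n[-n]$, where each module $H^n$ has projective dimension at most $1$. Each $H^n$ is compact, hence finitely presented. If $H^n\neq0$, then $F^{-1}(H^n[-n])$ is a nonzero summand of $G$, so it maps nontrivially to some $\iota L$ by Lemma~\ref{lem:modules}(b). Then $\Ext^n(H^n,F\iota L)\ne0$, and so $n\in\{0,1\}$.

If $H^1\ne0$, it has a simple finite quotient $Y'$ by Lemma~\ref{lem:modules}(c). Then $\Hom(G,F^{-1}Y'[-1])\ne0$, which says that $m=1$ for this $Y'$. But $m$ is even. Hence $FG=H^0$ is a module.

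For arbitrary $Y'$ as in the first paragraph, $0\ne\Hom(G,Y)\cong\Ext^{-m}(H^0,Y')$. So $m\in\{0,-1\}$, and therefore $m=0$. Thus $F^{-1}$ also satisfies the hypothesis of the proposition, and $F^{-1}G'$ is a module, where $G'=P\otimes A'$.

An object $Z$ lies in $\D^{\ge0}$ if and only if $\Hom(G[n],Z)=0$ for all $n>0$. Since $FG$ is a module, we get $F^{-1}(\D'^{\ge0})\subseteq\D^{\ge0}$. Symmetrically, $F(\D^{\ge0})\subseteq\D'^{\ge0}$. So $F$ identifies the two t-structures.
\end{proof}

\subsection{Dimension vectors}\label{sec:generic}

In this part, $\C$ is a tensor category. We fix a connected component of $\Gamma$, with vertex set $I_0$, and consider only those modules over $(\M,U)$ that are supported on it.

\begin{notation}[$V$, $\dv$, $e_{ij}$, $s_i$]
Let $V=\mathbb R^{I_0}$, with basis $\{\alpha_i\}$ and nonnegative orthant $V_+$. Let $V'=\mathbb R^{I'}$, with orthant $V'_+$. Write $|x|$ for the sum of the coordinates of $x$. For $Y\in\D_f$, put $\dv Y=\sum_id_i([Y])\alpha_i$. By Lemma~\ref{lem:FP}, there are $e_{ij}\ge0$ with $d_j(U_{ij}Y)=e_{ij}d_i(Y)$ for $Y\in\M_i$. Set
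\[
\langle x,y\rangle=\sum_ix_iy_i-\sum_{i,j}e_{ij}x_iy_j,\qquad(x,y)=\langle x,y\rangle+\langle y,x\rangle.
\]
If there is no loop at $i$, then $(\alpha_i,\alpha_i)=2$, and we put $s_i(x)=x-(x,\alpha_i)\alpha_i$.
\end{notation}

Forms of this kind were used for fusion quivers in \cite{EH}.

\begin{lemma}\label{lem:eij}
If there is an arrow $i\to j$, then $e_{ij}\ge1$. A reflection at $i$ does not change the form $(\,,)$, and $R^\pm$ act on dimension vectors by $s_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:h} and adjunction, both adjoints of $U_{ij}$ scale dimensions by the same constant $e_{ij}$. So a reflection transposes the entries $e_{ij}$ adjacent to its vertex and preserves $(\,,)$. If $U_{ij}\neq 0$, it is faithful, so $Y$ embeds in $U_{ij}^RU_{ij}Y$, where $U_{ij}^R$ is the right adjoint. This gives $e_{ij}^2\ge1$. Finally, $R^\pm$ replace the $i$-th coordinate of $x$ by $\sum_{j\ne i}(e_{ij}+e_{ji})x_j-x_i$ and fix the others.
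\end{proof}

By Lemmas~\ref{lem:FP} and~\ref{lem:K0}, each $d'_j([FY])$ is a linear combination of the $d_i([Y])$, and the same holds for $F^{-1}$. Hence there is an injective linear map $\sigma\colon V\to V'$ with $\dv FY=\sigma(\dv Y)$.

\begin{notation}[$f$, $K_n$]
Put $f(x)=|\sigma x|$. Let $K_n\subseteq V_+$ be the closure of the set of vectors $t^{-1}\dv Y$, where $t$ is a positive integer and $Y$ has degree $n$.
\end{notation}

Each $K_n$ is a closed convex cone, almost all of them are zero, and $\alpha_i\in K_{n_i}$. Since $\sigma K_n\subseteq(-1)^nV'_+$, we have
\begin{equation}\label{eq:sign}
(-1)^nf(x)>0\qquad\text{for }0\ne x\in K_n.
\end{equation}
For finite modules $Y,Z$ over either pair, set
\[
\varepsilon^r(Y,Z)=\sum_{X\in\Irr(\C)}\FPdim(X)\dim_\kk\Hom(P(X)\otimes Y,Z[r]).
\]
This vanishes for $r\notin\{0,1\}$ by Lemma~\ref{lem:modules}(a). By \eqref{eq:h} and \eqref{eq:ringel},
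\begin{equation}\label{eq:euler}
\varepsilon^0(Y,Z)-\varepsilon^1(Y,Z)=\langle\dv Y,\dv Z\rangle .
\end{equation}
If $FY\cong Y'[m]$ and $FZ\cong Z'[n]$, then $\varepsilon^r(Y,Z)=\varepsilon^{r+n-m}(Y',Z')$. Passing to limits, we obtain for $y\in K_m$ and $z\in K_n$ that
\begin{equation}\label{eq:order}
\begin{aligned}
\langle y,z\rangle>0&\ \Longrightarrow\ n\in\{m,m+1\},\\
\langle y,z\rangle<0&\ \Longrightarrow\ n\in\{m-1,m\}.
\end{aligned}
\end{equation}

The following is the key step. The rank estimate in its proof goes back to Flanders \cite{Flanders}.

\begin{proposition}\label{prop:generic}
Every $x\in V_+$ can be written as $x=\sum_ny_n$, with $y_n\in K_n$ and $\langle y_m,y_n\rangle\ge0$ for all $m\ne n$.
\end{proposition}

\begin{proof}
The decompositions $x=\sum y_n$ with $y_n\in K_n$ form a nonempty compact set. Choose one that minimizes $\sum_n(-1)^nf(y_n)$. By \eqref{eq:order}, we only need to rule out that $\langle y_{n+1},y_n\rangle<0$ for some $n$. Suppose this happens.

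Taking direct sums, we can find a sequence of integers $t\to\infty$ and finite modules $Y_t,Z_t$ of degrees $n+1,n$ such that $t^{-1}\dv Y_t\to y_{n+1}$ and $t^{-1}\dv Z_t\to y_n$. Write $FY_t\cong Y'_t[n+1]$ and $FZ_t\cong Z'_t[n]$, and put
\[
\Theta_t=\Hom(P\otimes Y'_t,P\otimes Z'_t)\cong\Ext^1(P\otimes Y_t,P\otimes Z_t).
\]
Below, $c_1,\dots,c_4$ are positive constants and $t$ is large. By \eqref{eq:euler}, $\varepsilon^0(Y'_t,Z'_t)=\varepsilon^1(Y_t,Z_t)\ge c_1t^2$. Since $Z'_t$ embeds in $P\otimes Z'_t$, it follows that $\dim_\kk\Theta_t\ge c_2t^2$.

Regard $P\otimes Y'_t$ and $P\otimes Z'_t$ as $A'$-modules. On finite modules, $\dim_\kk$ and $|\dv|$ are each bounded by a constant times the other, because both are additive and positive on the simple objects of $\M'$. So these two modules have $\kk$-dimension $O(t)$. Choose $g\in\Theta_t$ of maximal rank $r$ as a linear map. Each $h\in\Theta_t$ maps $\ker g$ into $\im g$, since otherwise some minor of $g+uh$ of size $r+1$ would be a nonzero polynomial in $u$. Therefore
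\[
\dim_\kk\Theta_t\le r\big(\dim_\kk(P\otimes Y'_t)+\dim_\kk(P\otimes Z'_t)\big).
\]
We conclude that $r\ge c_3t$, and hence that $|\dv\im g|\ge c_4t$.

The element $g$ defines an extension of $P\otimes Y_t$ by $P\otimes Z_t$. The image under $F$ of its middle term is $\mathrm{Cone}(g)[n]$. By Lemma~\ref{lem:degree}(a), this middle term has a filtration with two factors $\bar Y_t$ and $\bar Z_t$, where
\[
F\bar Y_t\cong(\ker g)[n+1],\qquad F\bar Z_t\cong(\coker g)[n].
\]
With $p=\FPdim(P)$, we have $\dv\bar Y_t+\dv\bar Z_t=p(\dv Y_t+\dv Z_t)$. Along a subsequence, $(pt)^{-1}\dv\bar Y_t$ and $(pt)^{-1}\dv\bar Z_t$ converge to vectors $\bar y_{n+1}\in K_{n+1}$ and $\bar y_n\in K_n$ with sum $y_{n+1}+y_n$. Moreover,
\[
|\dv\ker g|+|\dv\coker g|=p|\dv Y'_t|+p|\dv Z'_t|-2|\dv\im g|.
\]
So replacing $y_{n+1},y_n$ by $\bar y_{n+1},\bar y_n$ lowers $\sum_m(-1)^mf(y_m)$ by at least $2c_4/p$. This contradicts minimality.
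\end{proof}

Let $\mathcal F$ be the set of nonzero $x\in V_+$ that have connected support and satisfy $(x,\alpha_i)\le0$ for all $i\in I_0$. We now apply Kac's argument for this fundamental region \cite{Kac}.

\begin{corollary}\label{cor:fund}
Each $x\in\mathcal F$ lies in some $K_n$. In particular, $f$ has no zero on $\mathcal F$.
\end{corollary}

\begin{proof}
Decompose $x$ as in Proposition~\ref{prop:generic}, and take $y=y_n\ne0$. Then $(y,x-y)\ge0$. For $i$ in the support of $x$, let $u_i\in[0,1]$ be the ratio of the $i$-th coordinates of $y$ and $x$. Expanding gives
\[
(y,x-y)=\sum_iu_i(1-u_i)\,x_i\,(x,\alpha_i)-\sum_{i<j}(e_{ij}+e_{ji})\,x_ix_j(u_i-u_j)^2,
\]
with sums over the support of $x$. The first sum is at most $0$, so every term of the second vanishes. By connectedness, the $u_i$ are all equal. Thus $x$ is a positive multiple of $y$. The last claim follows from \eqref{eq:sign}.
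\end{proof}

By the Frobenius--Perron theorem, the smallest eigenvalue $\kappa$ of the Gram matrix of $(\,,)$ is simple, and has an eigenvector $\delta$ with positive coordinates. So $(\delta,\alpha_i)=\kappa\delta_i$. The form is positive definite if $\kappa>0$, and positive semidefinite with radical $\mathbb R\delta$ if $\kappa=0$. The next lemma is a variant of the termination of the numbers game \cite{Mozes}.

\begin{lemma}\label{lem:game}
Let $c>0$. There is no infinite sequence of linear forms $f_0,f_1,\dots$ on $V$ and loop-free vertices $i_0,i_1,\dots$ such that, for all $k$,
\[
f_{k+1}=f_k\circ s_{i_k},\qquad f_k(\alpha_{i_k})\le-c,\qquad\text{and}\quad f_k(\delta)>0\ \text{ if }\kappa\le0.
\]
\end{lemma}

\begin{proof}
Write $i=i_k$. If $\kappa<0$, then $f_{k+1}(\delta)=f_k(\delta)-\kappa\delta_if_k(\alpha_i)\le f_k(\delta)-c|\kappa|\delta_i$. So $f_k(\delta)$ cannot stay positive.

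If $\kappa\ge0$, choose a linear form $\ell$ that is positive on every $\alpha_j$. When $\kappa=0$, scale it so that $\ell(\delta)=f_0(\delta)$. Then $f_0-\ell=(v_0,-)$ for some $v_0\in V$. Setting $v_{k+1}=v_k-f_k(\alpha_i)\alpha_i$, we get $f_k-\ell=(v_k,-)$ for all $k$, and
\[
(v_{k+1},v_{k+1})=(v_k,v_k)+2f_k(\alpha_i)\ell(\alpha_i)\le(v_k,v_k)-2c\,\ell(\alpha_i).
\]
This cannot continue forever, because the form is positive semidefinite.
\end{proof}

\subsection{Classification up to derived equivalence}\label{sec:proof}

We again allow $\C$ to be a multi-tensor category.

\begin{proposition}\label{prop:reduce}
There is a finite composite $R$ of reflection functors and component shifts, with target $\D(\M,U)$, such that all the integers $n_i$ attached to $FR$ are zero.
\end{proposition}

\begin{proof}
Operations on one connected component do not affect the others. So it suffices to fix a component $I_0$ and to make the $n_i$ with $i\in I_0$ equal.

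\smallbreak
\emph{Step 1: reduction to a tensor category.} Choose a simple summand $\one_a$ of $\one$ that acts nontrivially on $\M_i$ for some $i\in I_0$. The nonzero $U_{ij}$ and their adjoints are faithful and commute with $\one_a\otimes-$. Hence $\one_a\otimes\M_i\ne0$ for all $i\in I_0$, and $U$ restricted to these categories has the same quiver.

The category $\C_a=\one_a\otimes\C\otimes\one_a$ is a finite tensor category. The direct factors $\one_a\otimes\M$ and $\one_a\otimes\M'$ are exact module categories over it. By Lemma~\ref{lem:exact}(a), the nonzero $\one_a\otimes\M_i$ are indecomposable. The functor $F$ and all reflection functors restrict to derived equivalences over $\C_a$ between the corresponding direct factors, and $n_i$ can be computed on $\one_a\otimes\M_i$. We may therefore assume that $\C$ is a tensor category, and use Section~\ref{sec:generic}.

\smallbreak
\emph{Step 2: the setup.} To \emph{reflect at $i$} will mean replacing $(\M,U)$ by its reflection, and $F$ by its composite with the reflection functor back to $\D(\M,U)$. This leaves $\M$, $\M'$ and $(\,,)$ unchanged, and it replaces $f$ by $f\circ s_i$. For simple $L\in\M_j$ we have $(-1)^{n_j}f(\alpha_j)=|\dv Y'|/d_j(L)$, where $Y'$ is a nonzero finite module. So there is a constant $c>0$, depending only on $\M$ and $\M'$, such that at every stage
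\begin{equation}\label{eq:c}
(-1)^{n_j}f(\alpha_j)\ge c\qquad\text{for all }j\in I_0.
\end{equation}

Let $n_-$ and $n_+$ be the least and greatest of the $n_j$. Let $I_-$ be the set of vertices with $n_j=n_-$. For an arrow $i\to j$ with $i\ne j$, we have $\langle\alpha_i,\alpha_j\rangle<0$, so $n_j\le n_i$ by \eqref{eq:order}. Arrows starting in $I_-$ thus end in $I_-$. Hence $I_-$ contains a sink of $\Gamma$ or an oriented cycle, possibly a loop. For any oriented cycle, the sum of the $\alpha_j$ over its vertices lies in $\mathcal F$, by Lemma~\ref{lem:eij}.

\smallbreak
\emph{Step 3: the case $\kappa>0$.} Here $\mathcal F$ is empty, so there are no oriented cycles. Suppose that $n_-<n_+$, and reflect at a sink $i\in I_-$. For $L\in\M_i$ we have $R^-\iota L=\iota L[1]$, so $n_i$ goes up by one. For $L\in\M_j$ with $j\ne i$, the module $R^-\iota L$ is an extension of $\iota L$ by $\iota WL$. All new degrees therefore lie in $[n_-,n_+]$.

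Repeat this as long as some vertex has the original degree $n_-$. By \eqref{eq:c} and Lemma~\ref{lem:game}, applied to $(-1)^{n_-+1}f$, the process stops. At that point $n_+-n_-$ has decreased, and we finish by induction.

\smallbreak
\emph{Step 4: the case $\kappa\le0$.} Now $\delta\in\mathcal F$, and the segment from $\delta$ to any point of $\mathcal F$ stays in $\mathcal F$. By Corollary~\ref{cor:fund}, $f$ has constant sign on $\mathcal F$. After a component shift, we may assume that $f>0$ on $\mathcal F$.

This condition survives a reflection at any sink or source $i$. Indeed, the vector $\delta-\frac12(\delta,\alpha_i)\alpha_i$ lies in $\mathcal F$ and is fixed by $s_i$. So $f\circ s_i$ is positive at one point of $\mathcal F$. Corollary~\ref{cor:fund} for the new functor then shows that it is positive on all of $\mathcal F$.

We claim that if $n_-<n_+$, then some sink or source has odd degree. Choose $m$ with $\delta\in K_m$; it is even by \eqref{eq:sign}. Suppose first that $I_-$ contains a sink $i$. Then $\langle\alpha_i,\delta\rangle=\delta_i>0$, so $n_-\in\{m-1,m\}$ by \eqref{eq:order}. Otherwise, $I_-$ contains an oriented cycle. Let $x\in\mathcal F\cap K_{n_-}$ be the sum of the $\alpha_j$ over its vertices. Since $I_-\ne I_0$, some vertex $l$ outside the cycle is adjacent to it. Then $(x,\alpha_l)<0$, and so $(x,\delta)<0$. By \eqref{eq:order}, $|n_--m|\le1$. But $n_-$ is even because $f(x)>0$, so $n_-=m$.

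Thus either $n_-=m$, or there is a sink of degree $m-1$. Apply the same reasoning to the vertices of degree $n_+$, using that $\langle\delta,\alpha_i\rangle=\delta_i>0$ for a source $i$. It shows that either $n_+=m$, or there is a source of degree $m+1$. As $n_-\ne n_+$, the claim follows.

As long as $n_-<n_+$, reflect at a sink or source $i$ of odd degree. At each such step, $f(\alpha_i)\le-c$ by \eqref{eq:c}, and $f(\delta)>0$. By Lemma~\ref{lem:game} the process stops, and then $n_-=n_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equivalence of pairs induces a Morita equivalence, and Proposition~\ref{prop:morita} is the converse. This gives (a). Part (c) follows from Propositions~\ref{prop:reduce} and~\ref{prop:texact}. In (b), the condition is sufficient by Proposition~\ref{prop:BGP}. Conversely, given $F$, take $R$ as in (c). Then $FR$ restricts to a Morita equivalence between an iterated reflection of $(\M,U)$ and $(\M',U')$. These two pairs are equivalent by (a).
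\end{proof}

\section{Consequences and examples}\label{sec:ex}

We first draw conclusions for general $\C$, and then specialize to path algebras and to particular tensor categories.

\subsection{Rigidity and finiteness}

The proof of Theorem~\ref{thm:main}(a) also settles the isomorphism problem.

\begin{corollary}\label{cor:iso}
If $T_S(E)$ and $T_{S'}(E')$ are isomorphic as ungraded algebras in $\Ind(\C)$, then they are isomorphic as graded algebras.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:morita} to restriction of scalars along an isomorphism $T_{S'}(E')\to T_S(E)$. Then $\Phi$ is restriction along the composite algebra map
\[
\theta\colon S'\to T_{S'}(E')\to T_S(E)\to S.
\]
The unit of the adjunction $(\Phi^L,\Phi)$ at $S'$ is $\theta$, so $\theta$ is an isomorphism. The relation $\Phi U\cong U'\Phi$ says that $E\cong E'$ as bimodules when $S'$ is identified with $S$ through $\theta$.
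\end{proof}

For instance, if two grade-preserving actions of a finite-dimensional Hopf algebra on a path algebra are conjugate by an algebra automorphism, then they are conjugate by a graded one.

\begin{corollary}
Let $T$ be a $\C$-tensor algebra with quiver $\Gamma$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has no sinks and no sources, then every tensor algebra derived equivalent to $T$ is Morita equivalent to $T$.
\item[(b)] Suppose that $\C$ is multi-fusion and $\operatorname{char}\kk=0$. Let $q$ be the number of unordered pairs of distinct adjacent vertices of $\Gamma$. Then the tensor algebras derived equivalent to $T$ form at most $2^q$ Morita classes.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:main}. In (b), the module endofunctors of $\M$ form a multi-fusion category \cite[Theorem~2.18]{ENO}, in which left and right duals are isomorphic. So reversing an arrow twice restores its functor up to isomorphism. An iterated reflection is therefore determined by the set of arrows that end up reversed.
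\end{proof}

\subsection{Path algebras}

For $\C=\mathsf{Vec}$, every linear functor is a module functor. Equivalence classes of pairs are isomorphism classes of finite quivers, and taking an adjoint reverses arrows. Theorem~\ref{thm:main} thus removes the acyclicity hypothesis from Happel's theorem.

\begin{corollary}
Let $Q$ and $Q'$ be finite quivers, with loops and oriented cycles allowed. There is a $\kk$-linear triangle equivalence between the derived categories of $\kk Q$ and $\kk Q'$ if and only if $Q'$ is isomorphic to a quiver obtained from $Q$ by reflections at sinks and sources. \qed
\end{corollary}

\begin{remark}
It is essential to allow modules in $\Ind(\C)$. The finite-dimensional $\kk[x]$-modules form a direct sum of equivalent blocks indexed by $\kk$. Since $\kk$ is infinite, $\kk[x]$ and $\kk[x]\times\kk[x]$ have equivalent categories of finite modules, although their pairs are inequivalent.
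\end{remark}

\subsection{Tensor algebras with at most two vertices}

The first example applies to non-semisimple categories as well.

\begin{example}
Let $\C$ be a finite tensor category. For nonzero $X\in\C$, let $T_X$ be the tensor algebra with $\M=\C\oplus\C$ whose only nonzero component is $U_{12}=-\otimes X$. The module autoequivalences of $\C$ are given by invertible objects, and a reflection replaces $X$ by one of its duals. So $T_X$ and $T_Y$ are Morita equivalent if and only if $Y\cong g\otimes X\otimes h$ for some invertible $g,h$. They are derived equivalent if and only if this holds with $X$ replaced by an iterated left or right dual of $X$.
\end{example}

\begin{example}
Let $\operatorname{char}\kk=0$ and $\C=\mathsf{Vec}_{\mathbb Z_n}$, and let $\tau$ be the number of divisors of $n$. The minimal faithful tensor algebras, in the sense of \cite[Definitions~3.6, 3.9]{EKW}, are described in \cite[Section~4.2]{EKW}. There are $\tau$ indecomposable base algebras up to Morita equivalence. Each carries $n$ classes whose quiver is a loop. For each ordered pair $(S_1,S_2)$ of them, there is one class whose quiver is an arrow from $S_1$ to $S_2$. Loops admit no reflections, while reflecting an arrow exchanges $S_1$ and $S_2$. Hence these algebras form $n\tau+\tau^2$ Morita classes and $n\tau+\tau(\tau+1)/2$ derived equivalence classes.
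\end{example}

\end{document}
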